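\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\red}{\mathrm{red}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The joint spectrum of marginals of random quantum states]{On the joint spectrum of the marginals\\ of multipartite random quantum states}
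\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the limiting spectrum and operator norm of polynomials in all the marginals of a random multipartite pure state, acting on the full Hilbert space. The local dimensions may tend to infinity at unrelated rates. The limit is an explicit family of operators on a space of colored graphs. For marginals on half of the parties, we recover the asymptotic freeness theorem of Dartois, Lionni and Nechita, and we find exactly when freeness also governs operator norms. When it does not, outlying eigenvalues appear; for marginals acting on their own parties, we compute their exact number.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The reduced states of a random bipartite pure state are normalized Wishart matrices. Their spectrum is well understood: the eigenvalues follow the Mar\v{c}enko-Pastur law, and none of them strays from its support. A state $\psi$ with $n$ parties has a reduced state, or \emph{marginal}, $\rho_S$ for every set $S$ of parties. These matrices are all functions of one random vector. They are usually combined, for instance into a Hamiltonian, after tensoring each $\rho_S$ with the identity of the remaining parties.

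Dartois, Lionni and Nechita \cite[Theorem 4.13]{DLN} considered $n$ parties of dimension $N\to\infty$. They proved that the marginals on $n/2$ parties, with their legs in any order and all acting on one copy of $(\bC^N)^{\otimes n/2}$, converge in moments to free Mar\v{c}enko-Pastur elements. A theorem about moments is blind to any vanishing fraction of the eigenvalues. In particular it cannot detect $\psi$ itself, which is a single vector. We address the following question:

\medskip
\emph{Where are all the eigenvalues of a polynomial in the marginals of a random pure state?}
\medskip

We answer it for marginals of all sizes and for arbitrary growth of the dimensions. Recall that a family of matrices converges \emph{strongly} if the operator norm of every polynomial converges to the norm of the same polynomial in the limit. The spectra of self-adjoint polynomials then converge in Hausdorff distance. Here are our two main results in informal terms; the precise statements are Theorem~\ref{thm:main} and Theorems~\ref{thm:criterion} and~\ref{thm:count}.

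\begin{theorem*}
Let $\psi$ be a uniformly random unit vector in $\bC^{d_1}\otimes\cdots\otimes\bC^{d_n}$, and put $d_S=\prod_{i\in S}d_i$ and $D=d_1\cdots d_n$. Let all the $d_i$ tend to infinity, along a sequence on which the ratios $d_S/d_{S^c}$ converge in $[0,\infty]$. Then the $2^n-1$ matrices
$$\frac{D\rho_S-d_{S^c}}{\sqrt D+d_S}\otimes 1_{S^c},$$
together with the permutations of factors of equal dimension, converge strongly to explicit operators, which insert and remove dipoles in colored graphs.
\end{theorem*}

\begin{theorem*}
Let $n$ be even and $d_1=\cdots=d_n=N$. The matrices $N^{n/2}\rho_S\otimes 1_{S^c}$, $|S|=n/2$, converge in moments to Mar\v{c}enko-Pastur elements which are free, except that those of complementary sets commute and are independent. A subfamily converges strongly to this limit if and only if it has at most two members. In general, the limiting spectrum of a self-adjoint polynomial consists of the spectrum predicted by freeness and of isolated outliers. For large $N$, the number of eigenvalues near an outlier is exactly
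$$\sum_{|B|>n/2}m_B\,(N^2-1)^{n-|B|},$$
where $B$ runs over sets of parties and $m_B$ is an eigenvalue multiplicity of an explicit operator independent of $N$.
\end{theorem*}

For example, when $n=4$ the matrices $N^2\rho_{12}$, $N^2\rho_{13}$, $N^2\rho_{14}$ on the full space are asymptotically free. Freeness predicts that their sum has norm $4+2\sqrt3\approx 7.46$. The true limit is $15/2$, and exactly one eigenvalue converges to it. The criterion in Theorem~\ref{thm:criterion} allows each marginal to be placed on any $n/2$ tensor factors, in any order. For the placement of \cite{DLN}, it shows that their asymptotic freeness holds almost surely and strongly. We also obtain a polynomial rate when the dimensions are comparable (Theorem~\ref{thm:rate}; the exponent is not optimized), and we can add parties of fixed dimension (Remark~\ref{rem:fixed}). The number of parties is fixed throughout.

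Let us place these results in the literature. Dartois, Male and Nechita \cite{DMN} extended \cite{DLN} to the square flattenings of tensors with i.i.d.\ entries. Theories of freeness for tensors were developed by Collins, Gurau and Lionni \cite{CGL} and by Nechita and Park \cite{NP}. These works concern moments. Strong convergence was introduced by Haagerup and Thorbj{\o}rnsen \cite{HT}. For the particular placement of \cite{DLN}, it is within reach of the inequalities of Bandeira, Boedihardjo and van Handel \cite{BBvH}. For \emph{independent} matrices acting on overlapping tensor factors, Charlesworth and Collins \cite{CC} identified the limit in moments as $\eps$-free independence \cite{SW}. Chen, Garza-Vargas and van Handel \cite[Section 9.4]{CGVvH} proved that this convergence is strong for GUE matrices. That is the closest result we know. Our second theorem shows that its analogue for the marginals of one state is false, and the first one supplies the correct limit.

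The proof writes Gaussian variables as sums of creation and annihilation operators. This classical representation has recently been applied to operator norms by Shlyakhtenko \cite{Shl} and by Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW}. We combine it with the colored graphs of random tensor theory \cite{Gur} and with the approximate orthogonality of permutations \cite{Har}. Lemma~\ref{lem:tempered} adapts a growth argument from the theory of tempered representations \cite{CHH}.

Section~\ref{sec:model} sets up the model, and Section~\ref{sec:limit} constructs the limiting operators. Section~\ref{sec:general} proves strong convergence, first for comparable dimensions and then in general. Section~\ref{sec:half} applies it to the marginals on half of the parties.

\section{Wishart tensors and their marginals}\label{sec:model}

\subsection{The model}

Write $[n]=\{1,\ldots,n\}$, $\cH=\bC^{d_1}\otimes\cdots\otimes\bC^{d_n}$, $D=\dim\cH$ and
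$$N=\min_i d_i.$$
Fix a partition of $[n]$ into \emph{blocks} on which $d_i$ is constant, and let $\Sigma$ be the group of permutations preserving each block. For $\sigma\in\Sigma$, the unitary $U_\sigma$ moves the $i$-th tensor factor to position $\sigma(i)$.

The proof requires several tensors at once. Let $X^1,\ldots,X^k$ be independent standard complex Gaussian vectors in $\cH$; we call the upper index a \emph{flavor}. For non-empty $S\subseteq[n]$ and $f,g\in[k]$, put
\begin{equation}\label{eq:x}
W_S^{fg}=\Tr_{S^c}\big(X^f(X^g)^*\big)\otimes 1_{S^c},\qquad
x_S^{fg}=\frac{W_S^{fg}-\delta_{fg}d_{S^c}}{\sqrt D+d_S},\qquad
\theta_S=\frac{d_S}{\sqrt D+d_S}.
\end{equation}
Let $x$ denote the family of all the $x_S^{fg}$ and $U_\sigma$. It is closed under adjoints. When $k=1$ we omit the flavors.

For $k=1$, the vector $\psi=X/\|X\|$ is uniform on the sphere, and $D\rho_S\otimes1=(D/\|X\|^2)W_S$. Since $D/\|X\|^2=1+O(D^{-1/2})$ in probability, Lemma~\ref{lem:conc} below shows that replacing $W_S$ by $D\rho_S\otimes 1$ changes $x_S$ by $O(D^{-1/2}+d_S^{-1})$ in norm. We may therefore work with Gaussian tensors.

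A \emph{polynomial} is a finite sum $P=\sum_w A_w\otimes w$ over non-commutative monomials $w$, with $A_w\in M_r(\bC)$. We set $|P|=\sum_w\|A_w\|$, and $\nu\ge1$ always denotes a bound on the degree. For an operator $T$, let
$$s(T)=\inf_{\|\xi\|=1}\|T\xi\|.$$
This is a $1$-Lipschitz function of $T$. If $T$ is self-adjoint, $s(T-t)$ is the distance from $t$ to the spectrum of $T$. Constants $C,c>0$ may depend on $n$ and $\nu$, and on the exponent $A$ introduced in Section~\ref{sec:balanced}, but not on $k$, $r$ or the dimensions.

\subsection{Concentration}

\begin{lemma}\label{lem:conc}
With probability at least $1-Ck^2e^{-N}$, we have $\|x_S^{fg}\|\le C$ for all $S,f,g$. If $|P|\le1$ and $h$ is a real function which is $1$-Lipschitz for the operator norm, there is a number $\bar h$ such that
$$\bP\big(|h(P(x))-\bar h|>\eps\big)\le Ck^2e^{-cN\eps^2},\qquad 0<\eps\le1 .$$
\end{lemma}

\begin{proof}
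An $a\times b$ standard Gaussian matrix $Z$ satisfies $\|ZZ^*-b\|\le C(\sqrt{ab}+a)$ with probability at least $1-2e^{-a}$; see \cite[Theorem 4.6.1]{Ver}, and stack real and imaginary parts in the complex case. Let $X^f_S$ be the $d_S\times d_{S^c}$ flattening of $X^f$. Applying the bound to $X_S^f$, or to $X^f_S$ stacked on $X^g_S$, gives the first claim.

On this event, $\|X_S^f\|\le C(\sqrt{d_S}+\sqrt{d_{S^c}})$, whereas the denominator in \eqref{eq:x} is $\sqrt{d_S}(\sqrt{d_S}+\sqrt{d_{S^c}})$. Hence the restriction of $h(P(x))$ to the event is a $CN^{-1/2}$-Lipschitz function of $(X^1,\ldots,X^k)$. Extend it to the whole space with the same Lipschitz constant, and apply Gaussian concentration to the extension.
\end{proof}

\section{The limiting operators}\label{sec:limit}

\subsection{Diagrams}

\begin{definition}
A \emph{labeled diagram of order $m\ge0$} has a root, a sink, $m$ numbered white vertices and $m$ numbered black vertices. White and black vertices have a flavor in $[k]$. Every vertex has $n$ legs, numbered $1,\ldots,n$. The legs of the root and of the black vertices are joined bijectively to the legs of the sink and of the white vertices, and the numbers of two joined legs lie in the same block. A \emph{diagram} is a labeled diagram up to renumbering of the white vertices and of the black vertices.
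\end{definition}

One should think of a tensor network with copies of $X^f$ at the white vertices and of $\overline{X^f}$ at the black ones. It defines a matrix on $\cH$, with row index at the root and column index at the sink.

Let $\cK$ be the Hilbert space having the diagrams as an orthonormal basis, and $\cK_{\le q}$ the span of those of order at most $q$. The \emph{vacuum} $\Omega$ is the diagram of order $0$ joining leg $i$ of the root to leg $i$ of the sink for every $i$. We define three kinds of operators on $\cK$.

\begin{itemize}
\item For $\emptyset\ne S\ne[n]$, the operator $\ell_S^{fg}$ inserts a \emph{dipole}: a white vertex $\alpha$ of flavor $f$ and a black vertex $\beta$ of flavor $g$. For $i\notin S$, it joins leg $i$ of $\alpha$ to leg $i$ of $\beta$. For $i\in S$, it joins the former partner of root leg $i$ to leg $i$ of $\beta$, and root leg $i$ to leg $i$ of $\alpha$. The two new vertices can be recognized in the result, so $\ell_S^{fg}$ is an isometry. We set $\ell^{fg}_{[n]}=0$.
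\item If a white vertex of flavor $g$ has its leg $i$ joined to root leg $i$ for all $i\in S$, then $p_S^{fg}$ changes its flavor to $f$. Otherwise $p_S^{fg}$ annihilates the diagram.
\item The unitary $u_\sigma$ renames root leg $i$ as $\sigma(i)$.
\end{itemize}

\begin{definition}
Given numbers $\theta_S\in[0,1]$, the \emph{limiting family} $y^\theta$ consists of the $u_\sigma$ and of
\begin{equation}\label{eq:y}
y_S^{fg}=(1-\theta_S)\big(\ell_S^{fg}+(\ell_S^{gf})^*\big)+\theta_S\,p_S^{fg}.
\end{equation}
\end{definition}

These operators have norm at most $2$, and they are Lipschitz functions of $\theta$.

\subsection{Decomposition into sectors}

A \emph{letter} $\varphi=(S,\iota,f)$ consists of a non-empty set $S$, the restriction $\iota$ to $S$ of some $\sigma\in\Sigma$, and a flavor. Its \emph{support} is $\iota(S)$. We write $\varphi\subseteq\chi$ if the flavors agree and the map of $\varphi$ is a restriction of that of $\chi$. A set $S$ is identified with the letter $(S,\mathrm{id},1)$. Put
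$$\ell_\varphi=u_\sigma\ell_S^{ff}u_\sigma^*,\qquad p_\varphi=u_\sigma p_S^{ff}u_\sigma^*.$$
A white vertex \emph{carries} $\varphi$ if it has flavor $f$ and its leg $i$ is joined to root leg $\iota(i)$ for all $i\in S$; we then also say that the diagram carries $\varphi$. Thus $p_\varphi$ projects on the diagrams carrying $\varphi$, and $\ell_\varphi^*=\ell_\varphi^*p_\varphi$. From now on, $\ell_\varphi$ is only used for $S\ne[n]$.

\begin{lemma}\label{lem:rel}
If the supports of $\varphi$ and $\chi$ meet, then
$$\ell_\varphi^*\ell_\chi=\delta_{\varphi\chi},\qquad p_\varphi\ell_\chi=\mathbf 1_{\varphi\subseteq\chi}\,\ell_\chi .$$
If they are disjoint, then $\ell_\chi$ commutes with $\ell_\varphi$ and with $p_\varphi$, and
$$\ell_\varphi^*\ell_\chi=\ell_\chi\ell_\varphi^*+p_{\varphi\cup\chi}.$$
The last term is present only when the two letters have the same flavor and complementary sets.
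\end{lemma}

\begin{proof}
Let $\alpha',\beta'$ be the new vertices of $\ell_\chi G$. If the supports meet, only $\alpha'$ can carry $\varphi$, and the first two identities follow. If they are disjoint, the two commutation relations are clear, because the operations involve different root legs.

For the last identity, let $S,T$ be the sets of $\varphi,\chi$, and suppose that $\ell_\varphi^*$ removes a dipole $(\alpha,\beta)$ from $\ell_\chi G$. Then $\alpha\neq\alpha'$. The case $\beta\ne\beta'$ occurs exactly when $(\alpha,\beta)$ is already a dipole of $G$, and it gives $\ell_\chi\ell_\varphi^*G$. If $\beta=\beta'$, the flavors agree and $S^c\subseteq T$. Disjointness of the supports then forces $T=S^c$. This case occurs exactly when $\alpha$ carries $\varphi\cup\chi$ in $G$. The removal then leaves $\alpha'$ in the former position of $\alpha$, so it returns $G$.
\end{proof}

Fix a family $\Phi$ of letters with $S\neq[n]$. For a word $w=\varphi_1\cdots\varphi_j$ in $\Phi$, write $\ell_w=\ell_{\varphi_1}\cdots\ell_{\varphi_j}$. A \emph{core} is a diagram annihilated by all the $\ell_\varphi^*$, $\varphi\in\Phi$. The \emph{sector} $\cK_G$ of a core $G$ is the closed span of the diagrams $\ell_wG$.

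Removing dipoles one at a time shows that every diagram lies in a sector. By Lemma~\ref{lem:rel}, each sector is invariant under $\ell_\varphi,\ell_\varphi^*$ for $\varphi\in\Phi$, and under all the $p_\chi$. It contains no other core, so
$$\cK=\bigoplus_{G\text{ core}}\cK_G .$$
The same relations compute all the matrix elements of these operators on $\cK_G$ from the list of letters carried by $G$. Hence there are finitely many sectors up to unitary equivalence.

\subsection{An example: overlapping marginals and the four-partite case}\label{sec:example}

Let $n$ be even, $k=1$ and $\Sigma$ trivial. For $|B|>n/2$, define a diagram $G_B$ of order $1$ as follows. If $B\neq[n]$, then $G_B=\ell_B\Omega$. In $G_{[n]}$, all the legs of the white vertex are joined to the root. In both cases, $G_B$ carries exactly the subsets of $B$, and it is a core for any family of sets of size $n/2$.

Let $\Phi$ consist of $M$ pairwise intersecting sets of size $n/2$, of which $j$ are contained in $B$. By Lemma~\ref{lem:rel}, the words in $\Phi$ index an orthonormal basis of $\cK_{G_B}$, and on this sector
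$$\sum_{S\in\Phi}(1+\ell_S+\ell_S^*+p_S)=M+1+\sqrt M\,(L+L^*)+(j-1)\,|G_B\rangle\langle G_B|,$$
where $L=M^{-1/2}\sum_S\ell_S$ is an isometry. The last term only affects the span of the vectors $L^iG_B$, on which the operator is a Jacobi matrix. An eigenvector for an eigenvalue outside $[(\sqrt M-1)^2,(\sqrt M+1)^2]$ must be proportional to $\sum_i t^iL^iG_B$ with $|t|<1$, and the first row forces $t=\sqrt M/(j-1)$. So there is such an eigenvalue exactly when $j>1+\sqrt M$. It is simple and equals
\begin{equation}\label{eq:outlier}
M+j+\frac{M}{j-1}.
\end{equation}
The vacuum sector corresponds to $j=0$, and its spectrum is the interval above. For $n=4$, $\Phi=\{12,13,14\}$ and $B=[4]$, we have $M=j=3$, and \eqref{eq:outlier} equals $15/2$.

\section{The general multipartite case}\label{sec:general}

This section proves the following theorem, in which $\tr$ is the normalized trace.

\begin{theorem}\label{thm:main}
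Fix $n$, $k$ and $\Sigma$. Consider any sequence of dimensions such that $N\to\infty$ and the parameters in \eqref{eq:x} converge to some $\theta$. For every polynomial $P$, in probability,
$$s(P(x))\to s(P(y^\theta)),\qquad \|P(x)\|\to\|P(y^\theta)\|.$$
If $P$ is self-adjoint, the spectrum of $P(x)$ converges to that of $P(y^\theta)$ in Hausdorff distance. If $P$ has scalar coefficients, $\tr P(x)\to\langle\Omega,P(y^\theta)\Omega\rangle$. All these convergences are almost sure if the $j$-th term of the sequence satisfies $N/\log j\to\infty$.
\end{theorem}

\subsection{Exact expression for the action of the marginals}

We let the matrices $x$ act by left multiplication on random matrices, with the inner product $\bE\tr(T^*T')$. Identify $\mathrm{End}(\cH)$ isometrically with $\cH\otimes\cH$, and call the two factors the root and the sink. The identity matrix becomes the maximally entangled unit vector.

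We use the Wiener chaos decomposition \cite{Jan}. With $E=\bC^k\otimes\cH$, the $L^2$ space of the Gaussian tensors is the tensor product of two symmetric Fock spaces over $E$. Multiplication by the coordinate $X^f_I$ is $a^*_{f,I}+b_{f,I}$, and multiplication by its conjugate is $a_{f,I}+b^*_{f,I}$, where $a,b$ are the annihilation operators of the two Fock spaces. The random matrices in the chaos of bidegree $(m,m)$ form the space $\Pi_m\mathcal T_m$, where
$$\mathcal T_m=\cH\otimes\cH\otimes E^{\otimes m}\otimes E^{\otimes m}.$$
Here $\Pi_m$ symmetrizes separately the $m$ \emph{white} factors, created by $a^*$, and the $m$ \emph{black} factors, created by $b^*$.

We have $W_S^{fg}=\sum X^f_{IJ}\overline{X^g_{I'J}}\,e_{II'}\otimes1$, where $I,I'$ are multi-indices on $S$ and $J$ is a multi-index on $S^c$. Moving creation operators to the left gives, on $\Pi_m\mathcal T_m$,
\begin{equation}\label{eq:exact}
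W_S^{fg}-\delta_{fg}d_{S^c}
=\sqrt D\,\Big((m+1)\Pi_{m+1}V_S^{fg}+m\,(V_S^{gf})^*\Big)
+d_S\sum_{\alpha}\omega_{S,\alpha}\,e^{\alpha}_{fg}+\sum_\beta F_{S,\beta}\,e^\beta_{gf}.
\end{equation}
The four terms come from $a^*b^*$, $ab$, $a^*a$ and $b^*b$, and the notation is as follows.
\begin{itemize}
\item The isometry $V_S^{fg}:\mathcal T_m\to\mathcal T_{m+1}$ appends a white and a black factor, with flavors $f$ and $g$. It moves the content of the root legs $S$ to the new black factor. It then puts each leg of the new white factor in the maximally entangled state, with the root for legs in $S$ and with the new black factor for legs in $S^c$.
\item The indices $\alpha$ and $\beta$ run over the white and the black factors, and $e^\alpha_{fg},e^\beta_{gf}$ are matrix units acting on their flavors.
\item The operator $\omega_{S,\alpha}$ projects the legs $S$ of the root and of $\alpha$ on the maximally entangled state. The unitary $F_{S,\beta}$ exchanges the legs $S$ of the root and of $\beta$.
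\end{itemize}

To a labeled diagram $\gamma$ of order $m$, associate the unit vector $J\gamma\in\mathcal T_m$ with the prescribed flavors and a maximally entangled state on each edge. Identify a diagram with the normalized sum of its labelings. The part of $\cK$ of order $m$ is then the invariant subspace, under renumbering, of the $\ell^2$ space of labeled diagrams. Since $J$ commutes with renumbering, it maps this part into $\Pi_m\mathcal T_m$. Note that $J\Omega$ is the identity matrix.

\begin{proposition}\label{prop:compare}
Let $N$ be large, $1\le q\le N^{1/3}$ and $\eta=Cq/\sqrt N$. Then $\|J^*J-1\|\le\eta$ on $\cK_{\le q+\nu}$, and each member of $x$ maps $J\cK_{\le m}$ into $J\cK_{\le m+1}$ for $m<q+\nu$. If $|P|\le1$ and $\theta$ is given by \eqref{eq:x}, then
$$\|P(x)J\xi-JP(y^\theta)\xi\|\le\eta\|\xi\|,\qquad \xi\in\bC^r\otimes\cK_{\le q}.$$
\end{proposition}

\begin{proof}
We work with labeled diagrams of order $m\le q+\nu$. They have $M=n(m+1)$ edges.

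\smallskip\noindent{\it First step: the Gram matrix.} If $\gamma,\gamma'$ have different flavors, then $J\gamma\perp J\gamma'$. Otherwise the two matchings differ by a permutation $\pi$ of $M$ legs. Each cycle of $\pi$ of length $j$, on legs of dimension $d$, contributes a factor $d^{1-j}$ to the inner product. Thus $0\le\langle J\gamma,J\gamma'\rangle\le N^{\#\pi-M}$, where $\#\pi$ is the number of cycles. Since $\sum_\pi N^{\#\pi-M}=\prod_{j<M}(1+j/N)$, bounding row sums gives
$$\|J^*J-1\|\le e^{M^2/2N}-1\le\eta .$$
In particular $J$ is injective. If an operator $T$ preserves the range of $J$, we write $\widetilde T=J^{-1}TJ$.

\smallskip\noindent{\it Second step: the terms of \eqref{eq:exact}.} The operators $U_\sigma$, $F_{S,\beta}$, $V=V_S^{fg}$ and the flavor changes send each $J\gamma$ to another such vector or to zero. In particular, $\widetilde V$ is the isometry inserting a dipole whose vertices are numbered $m+1$.

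Let $\omega$ project two legs which may be joined, of dimension $d$, on the maximally entangled state. If they are joined in $\gamma$, then $\omega J\gamma=J\gamma$. If not, $\omega J\gamma=d^{-1}J\gamma'$, where $\gamma'$ joins the two legs to each other, and their former partners to each other. Each $\gamma'$ arises from at most $M$ diagrams $\gamma$. Therefore $\widetilde\omega$ is within $\sqrt M/N$, in operator norm, of the projection on the diagrams containing that edge.

Both $\omega_{S,\alpha}$ and $VV^*$ are products of at most $n$ such projections on disjoint pairs of legs, the latter together with flavor projections. Hence $\widetilde{\omega_{S,\alpha}}$ is within $C\sqrt M/N$ of the projection on the diagrams where the legs $S$ of $\alpha$ are joined to the corresponding root legs. Similarly, $\widetilde{VV^*}$ is within $C\sqrt M/N$ of $\widetilde V\widetilde V^*$, and its range lies in that of $\widetilde V$. It follows that $V^*=V^*(VV^*)$ preserves the range of $J$, and that
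$$\widetilde{V^*}=\widetilde V^*\,\widetilde{VV^*}=\widetilde V^*+O(\sqrt M/N).$$

\smallskip\noindent{\it Third step: removing the labels.} If $\gamma$ is a labeling of $G$, then $G=m!\,|\mathrm{Aut}\,\gamma|^{-1/2}\,\Pi_m\gamma$, where $\Pi_m$ also denotes the average over renumberings. Let $S\ne[n]$. An automorphism of $\widetilde V\gamma$ fixes the new white vertex, which is adjacent to the root, and hence also the new black vertex. So $\gamma$ and $\widetilde V\gamma$ have the same number of automorphisms. Since $\Pi_{m+1}\widetilde V\Pi_m=\Pi_{m+1}\widetilde V$, we obtain
$$(m+1)\Pi_{m+1}\widetilde VG=\ell_S^{fg}G.$$
Taking adjoints, $m\widetilde V^*=(\ell_S^{fg})^*$ on diagrams of order $m$.

Now divide \eqref{eq:exact} by $\sqrt D+d_S$. For $S\neq[n]$, the first two terms give the first part of \eqref{eq:y}, with error $Cm\sqrt M/N$. For $S=[n]$, their norm is at most $C(m+1)/\sqrt D$. The third term gives $\theta_Sp_S^{fg}$ with error $Cm\sqrt M/N$, and the fourth has norm at most $m/N$. Hence $\widetilde{x_S^{fg}}-y_S^{fg}$ has norm at most $Cq/\sqrt N$ on each order, and so on $\cK_{\le q+\nu-1}$, since it changes the order by at most one. Also $\widetilde{U_\sigma}=u_\sigma$. Telescoping over each monomial finishes the proof.
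\end{proof}

\subsection{The regime of comparable dimensions}\label{sec:balanced}

In this subsection we fix $A\ge1$ and assume
\begin{equation}\label{eq:poly}
k,\ r,\ D\le N^A .
\end{equation}
Let $s_q(P,\theta)$ be the minimum of $\|P(y^\theta)\xi\|$ over unit vectors of $\bC^r\otimes\cK_{\le q}$. It decreases to $s(P(y^\theta))$ as $q\to\infty$, and it is $C|P|$-Lipschitz in $\theta$. Let $\bar s$ be the number given by Lemma~\ref{lem:conc} for $h=s$.

\begin{lemma}\label{lem:sandwich}
Assume \eqref{eq:poly}, $|P|\le1$ and $N\ge C$. For every integer $q\in[N^{1/6},N^{1/3}]$,
$$|\bar s-s_q(P,\theta)|\le 3N^{-1/20}.$$
\end{lemma}

\begin{proof}
Put $\eps=N^{-1/20}$, $s=s(P(x))$ and $s_q=s_q(P,\theta)$. By Lemma~\ref{lem:conc},
\begin{equation}\label{eq:tail}
\bP(|s-\bar s|>\eps)\le Ce^{-cN^{9/10}}.
\end{equation}
Let $\mathcal V=\bC^r\otimes J\cK_{\le q}$, $K=2^\nu+1$ and $\mu=\max(s_q-\eps,0)$. Since $\eta=o(\eps)$, Proposition~\ref{prop:compare} gives
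$$\mu\|\zeta\|\le\|P(x)\zeta\|\le K\|\zeta\|,\qquad\zeta\in\mathcal V,$$
and it provides a unit vector $\zeta_0\in\mathcal V$ with $\|P(x)\zeta_0\|\le s_q+\eps$.

For the lower bound on $\bar s$, let $R=1-K^{-2}P(x)^*P(x)$ and $j=\lfloor q/2\nu\rfloor$. The compression of $R$ to $\mathcal V$ lies between $0$ and $1-\mu^2/K^2$. For each basis vector $e$ of $\bC^r$, the vectors $R^i(e\otimes J\Omega)$ with $i\le j$ belong to $\mathcal V$. Therefore
$$\bE\Tr R^{2j}=D\sum_e\|R^j(e\otimes J\Omega)\|^2\le rD\,(1-\mu^2/K^2)^{2j}.$$
If $s\le\mu-\eps$, the matrix $R$ has an eigenvalue at least $1-\mu^2/K^2+\eps^2/K^2$. By Markov's inequality, this has probability at most $rD(1+\eps^2/K^2)^{-2j}$. This tends to $0$, because $j\eps^2\ge cN^{1/15}$. Comparing with \eqref{eq:tail} gives $\bar s\ge s_q-3\eps$.

For the upper bound, we may assume $\bar s>\eps$. The vector $\zeta_0$ is a polynomial of degree at most $2q$ in the Gaussian variables, with values in a Hilbert space; let $|\zeta_0|$ be its pointwise norm. Gaussian hypercontractivity \cite[Chapter 5]{Jan} gives $\bE|\zeta_0|^4\le9^{2q}$. Pointwise, $|P(x)\zeta_0|\ge s|\zeta_0|$. By the Cauchy-Schwarz inequality,
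$$(s_q+\eps)^2\ge\bE\big[s^2|\zeta_0|^2\big]\ge(\bar s-\eps)^2\Big(1-9^q\,\bP(s<\bar s-\eps)^{1/2}\Big).$$
By \eqref{eq:tail}, the last factor is $1-o(\eps)$. Hence $\bar s\le s_q+3\eps$.
\end{proof}

The lemma holds for a whole range of $q$. Applying it along a chain of increasing dimensions removes the truncation, uniformly in $k$ and $r$.

\begin{theorem}\label{thm:rate}
There is $c_0>0$, depending only on $n$, such that under \eqref{eq:poly}, with $\theta$ given by \eqref{eq:x},
$$\bP\Big(\big|s(P(x))-s(P(y^\theta))\big|>C|P|N^{-c_0}\Big)\le Ce^{-\sqrt N}.$$
\end{theorem}

\begin{proof}
We may assume that $|P|=1$ and that $N$ is large. Put $\lambda=(\log d_i)_i$ and
$$\Delta_S(\lambda)=\sum_{i\in S}\lambda_i-\sum_{i\notin S}\lambda_i,\qquad\text{so that}\qquad \theta_S=\theta_S(\lambda):=\frac1{1+e^{-\Delta_S(\lambda)/2}}.$$
We first find a direction in which the dimensions grow while $\theta$ barely moves. There is $\Gamma=\Gamma(n)\ge2$ with the following property. For every family $\mathcal Z$ of sets, the orthogonal projection $v$ of $\lambda$ on $\bigcap_{S\in\mathcal Z}\ker\Delta_S$ satisfies $\|\lambda-v\|_1\le\Gamma\max_{S\in\mathcal Z}|\Delta_S(\lambda)|$.

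By the pigeonhole principle, there is $\tau=\Gamma^{-j-1}\log N$, with $1\le j\le2^n$, such that no $|\Delta_S(\lambda)|$ lies in $(\tau,\Gamma\tau]$. Take $\mathcal Z=\{S:|\Delta_S(\lambda)|\le\tau\}$. Then $v$ is $\Sigma$-invariant and $\|\lambda-v\|_1\le\Gamma\tau\le\frac12\log N$. Consequently $\lambda_i/2\le v_i\le3\lambda_i/2$, and $\Delta_S(v)$ has the sign of $\Delta_S(\lambda)$ for $S\notin\mathcal Z$. Along the ray $\lambda+tv$, $t\geq 0$, each $\theta_S$ is thus monotone, with total variation at most $e^{-\tau/2}\le N^{-c_0}$, where $c_0=\min(\frac1{20},\frac12\Gamma^{-2^n-1})$.

For $t=0,1,2,\ldots$, consider the dimensions $\lceil e^{\lambda_i+tv_i/4}\rceil$, with the same $k$ and $P$. Denote the associated quantities by $N_t$, $\theta^{(t)}$ and $\bar s_t$. We have $N_t\ge N^{1+t/8}$ and $N_t\le N_{t+1}\le N_t^{3/2}$, and \eqref{eq:poly} holds with $4A$ in place of $A$. So $q_t=\lfloor N_t^{1/3}\rfloor$ is admissible in Lemma~\ref{lem:sandwich} at both steps $t$ and $t+1$, and
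$$|\bar s_{t+1}-\bar s_t|\le 6N_t^{-1/20}+C\|\theta^{(t+1)}-\theta^{(t)}\|_1 .$$
Rounding the dimensions changes $\theta^{(t)}$ by $O(1/N_t)$. By monotonicity, the right-hand sides therefore sum to at most $CN^{-c_0}$, and $\theta^{(t)}$ converges to some $\theta^\infty$ within $CN^{-c_0}$ of $\theta$. Since $q_t\to\infty$, Lemma~\ref{lem:sandwich} also shows that $\bar s_t\to s(P(y^{\theta^\infty}))$. Hence $|\bar s_0-s(P(y^\theta))|\le CN^{-c_0}$, and \eqref{eq:tail} concludes the proof.
\end{proof}

\subsection{The unbalanced regime}

We now remove the assumption \eqref{eq:poly}. The small parties will be absorbed into the flavors and the coefficients. The large ones can then be shrunk without changing the spectrum.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $s_\infty=s(P(y^\theta))$. We first show that $s(P(x))\to s_\infty$ in probability. Passing to subsequences and renumbering the parties, we may assume that $d_1\le\cdots\le d_n$ and that each ratio $\log d_{j+1}/\log d_j$ converges in $[1,\infty]$. Call $j$ a \emph{gap} if the limit is infinite. We use induction on the number of gaps. If there is none, Theorem~\ref{thm:rate} applies. Otherwise, let $j$ be the last gap, and put
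$$F=[j],\qquad L=[n]\setminus F,\qquad \kappa=kr\,d_F.$$
Both sets are unions of blocks. Moreover $\kappa\to\infty$, and $N_L:=\min_{i\in L}d_i$ eventually exceeds any fixed power of $\kappa$.

\smallskip\noindent{\it First step: slicing.} Fixing the indices on $F$ cuts $X^1,\ldots,X^k$ into $kd_F$ independent Gaussian tensors on the parties $L$. Let $\hat x$ and $\hat\theta$ be their family \eqref{eq:x} and its parameters. Let $Y$ be the $kd_F\times d_L$ matrix having these tensors as rows, and put $Z=d_L^{-1/2}(YY^*-d_L)$. Denote the entries of $Z$, which are scalars, by $\hat x_\emptyset$. With $T=S\cap L$,
\begin{equation}\label{eq:slice}
x_S^{fg}=\gamma_S\sum_{I,I',J}(e_{II'}\otimes1_{F\setminus S})\otimes\hat x_T^{(f,IJ),(g,I'J)},
\end{equation}
where $I,I'$ are multi-indices on $S\cap F$, $J$ is a multi-index on $F\setminus S$, and
$$\gamma_S^{-1}=\begin{cases}\sqrt{d_F}\,(1-\hat\theta_T)+d_{S\cap F}\,\hat\theta_T&\text{if }T\ne\emptyset,\\ \sqrt{d_F}+d_S\,d_L^{-1/2}&\text{if }T=\emptyset.\end{cases}$$
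Also $U_\sigma=U_{\sigma|F}\otimes U_{\sigma|L}$. Thus $P(x)=\hat P_{Z,\gamma}(\hat x)$, for a polynomial of degree at most $\nu$ whose coefficients have size at most $\kappa$ and depend on $Z$ and $\gamma$. Define the deterministic function
$$\Psi(Z,\gamma,\hat\theta)=s\big(\hat P_{Z,\gamma}(y^{\hat\theta})\big),$$
using diagrams on the parties $L$ with $kd_F$ flavors. For the Hilbert-Schmidt norm, $\bE\|Z\|_2^2\le\kappa^2$, so $\|Z\|_2\le\kappa^2$ with probability tending to $1$. There is $b$, depending only on $P$ and $n$, such that for $Z$ in this ball and parameters in $[0,1]$, we have $|\hat P_{Z,\gamma}|\le\kappa^b$ and $\Psi$ is $\kappa^b$-Lipschitz.

Fix a constant $b'$, large in terms of $n$, $\nu$ and $b$. We claim that
\begin{equation}\label{eq:equiv}
s(P(x))-\Psi(Z,\gamma,\hat\theta)\to0\quad\text{in probability}
\end{equation}
whenever $N_L\ge\kappa^{b'}$ and $\log d_L=O(\log N_L)$. Indeed, the polynomials in $\hat x$ of this degree and size form a space of real dimension at most $C\kappa^{2\nu+2}\le N_L^{1/4}$. Its unit ball has an $N_L^{-1}$-net with at most $(3N_L)^{N_L^{1/4}}$ points. By a union bound and the norm bound in Lemma~\ref{lem:conc}, the estimate of Theorem~\ref{thm:rate} holds for all these polynomials simultaneously, with probability tending to $1$. It therefore applies to the random polynomial $\hat P_{Z,\gamma}$, with error $C\kappa^{b-c_0b'}\to0$.

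\smallskip\noindent{\it Second step: shrinking the large parties.} Put $t=b'\log\kappa$ and $\lambda=(\log d_i)_{i\in L}$, and define the forms $\Delta_T$ on $\mathbb R^L$ as before. Consider the $\Sigma$-invariant vectors $v\in\mathbb R^L$ such that $v_i\ge t$ for all $i$ and
$$\Delta_T(v)=\Delta_T(\lambda)\ \text{ if }|\Delta_T(\lambda)|\le t,\qquad \pm\Delta_T(v)\ge t\ \text{ if }\pm\Delta_T(\lambda)>t .$$
This polyhedron contains $\lambda$ and contains no line, so it has a vertex $v$. The constraints have coefficients in $\{0,\pm1\}$ and right-hand sides in $[-t,t]$. By Cramer's rule, $v_i\le Ct$.

Let $d_i'=\lceil e^{v_i}\rceil$ for $i\in L$ and $d_i'=d_i$ for $i\in F$, and mark the associated objects with primes. Then
$$|\hat\theta_T'-\hat\theta_T|\le C\kappa^{-b'/2},\qquad|\gamma_S'-\gamma_S|\le C\kappa^{1-b'/2}.$$
The parameter \eqref{eq:x} of $S$ equals $\gamma_Sd_{S\cap F}\hat\theta_T$ if $T\ne\emptyset$, and it tends to $0$ if $T=\emptyset$. So the new dimensions have the same limit $\theta$. They have fewer gaps along any subsequence, because $\log d_i'$ is comparable to $\log d_j$ for $i\in L$. By induction, $s(P(x'))\to s_\infty$. By \eqref{eq:equiv} for the new dimensions and the Lipschitz bound on $\Psi$,
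\begin{equation}\label{eq:prime}
\Psi(Z',\gamma,\hat\theta)\to s_\infty\quad\text{in probability.}
\end{equation}

\smallskip\noindent{\it Third step: comparing $Z$ and $Z'$.} These matrices are normalized sums of $d_L$, respectively $d'_L$, independent copies of $\xi\xi^*-1$, where $\xi$ is a standard Gaussian vector in $\bC^{kd_F}$. Let $Z_\infty$ be the centered Gaussian Hermitian matrix with the same covariance. The third moments of $\|\xi\xi^*-1\|_2$ and of $\|Z_\infty\|_2$ are at most $C\kappa^3$.

Convolving a $1$-Lipschitz function $h$ with a Gaussian kernel of variance $\delta^2$ changes it by at most $\delta\kappa$, and bounds its third directional derivatives by $C\delta^{-2}$. Lindeberg's replacement of the summands, with $\delta=d_L^{-1/6}$, gives
$$|\bE h(Z)-\bE h(Z_\infty)|\le C\big(\delta\kappa+\delta^{-2}\kappa^3d_L^{-1/2}\big)\le C\kappa^{3-b'/6}.$$
The same bound holds for $Z'$. Apply it to $\min(1,|\Psi(\cdot,\gamma,\hat\theta)-s_\infty|)$, composed with the projection on the ball of radius $\kappa^2$. As $\kappa^{b+3-b'/6}\to0$, the convergence \eqref{eq:prime} also holds with $Z$ in place of $Z'$. Then \eqref{eq:equiv} completes the induction.

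\smallskip\noindent{\it Conclusion.} For self-adjoint $P$, apply the result to $P-t$, $t\in\mathbb R$. The distance to the spectrum is $1$-Lipschitz in $t$, and the spectra stay bounded by Lemma~\ref{lem:conc}. This gives Hausdorff convergence, and considering $P^*P$ gives the convergence of norms.

Proposition~\ref{prop:compare}, with $q=1$, gives $\bE\tr P(x)=\langle J\Omega,P(x)J\Omega\rangle\to\langle\Omega,P(y^\theta)\Omega\rangle$. It also bounds $\bE|\tr P(x)|^2\le\bE\tr P(x)^*P(x)$, so Lemma~\ref{lem:conc} yields convergence in probability. Finally, the tails in Lemma~\ref{lem:conc} are summable when $N/\log j\to\infty$, which gives the almost sure statements.
\end{proof}

\begin{remark}\label{rem:fixed}
Suppose that a set $F$ of parties has fixed dimensions, as in the unbalanced regime of \cite{DLN}. Formula \eqref{eq:slice} writes every marginal containing a growing party as a linear combination, with matrix coefficients of fixed size, of variables \eqref{eq:x} with $kd_F$ flavors. By Theorem~\ref{thm:main}, all these marginals converge strongly, jointly with all the operators acting on $F$. The limit is obtained by replacing $\hat x$ with $y^{\hat\theta}$ in \eqref{eq:slice}. A marginal with no growing party must be excluded, since its fluctuation converges to a Gaussian matrix of fixed size, whose norm is random.
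\end{remark}

\section{Marginals on half of the parties}\label{sec:half}

From now on $n$ is even and $d_1=\cdots=d_n=N$, with $N=1,2,\ldots$, so the convergences in Theorem~\ref{thm:main} are almost sure. Let $\Phi$ be a family of letters $\varphi=(S,\sigma|_S,f)$ with $|S|=n/2$. Since $\theta_S=1/2$, the matrices
$$Y_\varphi=N^{-n/2}\,U_\sigma W_S^{ff}U_\sigma^*$$
converge strongly to $1+z_\varphi$, where $z_\varphi=\ell_\varphi+\ell_\varphi^*+p_\varphi$. Polynomials in this section have scalar coefficients.

\subsection{Asymptotic freeness}

We say that two letters \emph{commute} if their supports are disjoint. By Lemma~\ref{lem:rel}, the corresponding $z_\varphi$ then commute, because the two terms $p_{\varphi\cup\chi}$ in the commutator cancel. We consider words up to these commutations. Every word has a \emph{reduced} expression $w=\varphi_1^{j_1}\cdots\varphi_t^{j_t}$, in which any two equal $\varphi_i$ are separated by a different letter that does not commute with them.

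Define $Q_0=1$, $Q_1(z)=z$ and $Q_{j+1}(z)=(z-1)Q_j(z)-Q_{j-1}(z)$. These are the orthonormal polynomials of the centered Mar\v{c}enko-Pastur law of parameter $1$. The products
$$Q_w=Q_{j_1}(z_{\varphi_1})\cdots Q_{j_t}(z_{\varphi_t}),$$
over words of length at most $j$, span the polynomials of degree at most $j$ in the $z_\varphi$. By definition \cite{SW}, the $1+z_\varphi$ are \emph{$\eps$-free} Mar\v{c}enko-Pastur elements for a state if that state vanishes on $Q_w$ for every non-empty reduced expression. When no two letters commute, this is ordinary freeness.

\begin{lemma}\label{lem:Q}
Let $G$ be a core and $\Phi_0\subseteq\Phi$ the set of letters that it carries. Using the commutations, write a reduced expression as $w=w'w''$, with $w''$ a word in $\Phi_0$ which is as long as possible. Then $Q_wG=\ell_{w'}Q_{w''}G$.
\end{lemma}

\begin{proof}
If $p_\varphi\xi=0$, then $\ell_\varphi^*\xi=0$, and the recursion gives $Q_j(z_\varphi)\xi=\ell_\varphi^j\xi$. Apply the factors of $Q_{w'}$ from right to left. It suffices to check that each $p_\varphi$ annihilates the vector built so far.

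Move $p_\varphi$ to the right with Lemma~\ref{lem:rel}. If it meets a letter of $w'$ with overlapping support, that letter differs from $\varphi$ because the expression is reduced, and we get $0$. Otherwise $\varphi\notin\Phi_0$, by the maximality of $w''$. Then $p_\varphi$ annihilates $\ell_vG$ for every word $v$ in $\Phi_0$, and $Q_{w''}G$ is a combination of such vectors.
\end{proof}

For the vacuum, the lemma gives $Q_w\Omega=\ell_w\Omega$. Hence \emph{the $Y_\varphi$ converge in moments, almost surely, to $\eps$-free Mar\v{c}enko-Pastur elements.}

On $\cK_\Omega$ the terms $p_{\varphi\cup\chi}$ vanish. So $\ell_\varphi^*$ deletes $\varphi$ from a word if it can be moved to the front, and gives zero otherwise. The vectors $\ell_w\Omega$ are therefore orthonormal. The sector $\cK_\Omega$ is the GNS space of the $\eps$-free family, and the norm predicted by $\eps$-freeness is
$$\|a\|_\red=\|a|_{\cK_\Omega}\|.$$

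\subsection{A criterion for strong asymptotic freeness}

\begin{lemma}\label{lem:tempered}
If a core $G$ carries at most two letters of $\Phi$, then $\|a|_{\cK_G}\|\le\|a\|_\red$ for every polynomial $a$ in the $z_\varphi$.
\end{lemma}

\begin{proof}
Let $\phi=\langle G,\cdot\,G\rangle$. By Lemma~\ref{lem:Q}, $\phi(Q_w)=0$ unless $w$ is a word in $\Phi_0$. For $\varphi\in\Phi_0$, the recursion gives
$$Q_j(z_\varphi)G=\ell_\varphi^jG+\ell_\varphi^{j-1}G,\qquad j\ge1.$$
Suppose that $\Phi_0$ has at most one letter, or two commuting letters. Then there are at most $(j+1)^2$ words in $\Phi_0$ of length at most $j$, and $|\phi(Q_w)|\le2$ by the Cauchy-Schwarz inequality. If $\Phi_0$ has two overlapping letters $\varphi,\chi$, then $Q_j(z_\chi)$ acts as $\ell_\chi^j$ on the range of $\ell_\varphi$, and conversely. So $\phi(Q_w)$ is $1$ if all the exponents of $w$ equal $1$, and $0$ otherwise. There are $2j+1$ such words of length at most $j$.

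In both cases, a polynomial $a=\sum c_wQ_w$ of degree at most $j$ satisfies
$$|\phi(a)|\le2(j+1)\Big(\sum|c_w|^2\Big)^{1/2}=2(j+1)\|a\Omega\|\le2(j+1)\|a\|_\red .$$
For fixed polynomials $a,b$, it follows that $\phi(b^*(a^*a)^jb)=O(j\|a\|_\red^{2j})$. So the spectral measure of $a^*a$ in the vector $bG$ is supported in $[0,\|a\|_\red^2]$. The vectors $bG$ are dense in $\cK_G$, since a monomial applied to $G$ equals $\ell_wG$ plus shorter words. This proves the lemma.
\end{proof}

Call letters \emph{compatible} if they have the same flavor and their maps are restrictions of a single permutation.

\begin{theorem}\label{thm:criterion}
The family $(Y_\varphi)_{\varphi\in\Phi}$ converges strongly to $\eps$-free Mar\v{c}enko-Pastur elements if and only if $\Phi$ does not contain three distinct compatible letters.
\end{theorem}

\begin{proof}
The letters carried by one white vertex are compatible. If two white vertices carry letters of $\Phi$, each occupies half of the root legs, so each carries exactly one. Under the stated condition, every core thus carries at most two letters. Lemma~\ref{lem:tempered} gives $\|a\|=\|a\|_\red$ on $\cK$, and Theorem~\ref{thm:main} concludes.

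Conversely, let $\varphi_1,\varphi_2,\varphi_3$ be distinct and compatible. Their supports are distinct, so at most one pair commutes, and we may assume that $\varphi_3$ overlaps the other two. Let $G$ be a diagram of order $1$ whose white vertex is joined to the root according to the common permutation, with the common flavor. It is a core. Put $a=z_{\varphi_1}+z_{\varphi_2}$ and $b=z_{\varphi_3}$. Then
$$aG=2G+\ell_{\varphi_1}G+\ell_{\varphi_2}G,\qquad bG=G+\ell_{\varphi_3}G .$$
Moreover, $a$ maps $\ran\ell_{\varphi_3}$ into $\ran\ell_{\varphi_1}+\ran\ell_{\varphi_2}$, and $b$ maps the latter space into the former. Hence $\langle G,(ab)^jG\rangle=2^j$, and $ab$ has spectral radius at least $2$ on $\cK$.

In the vacuum state, $a$ and $b$ are free and centered, with $L^2$ norms $\sqrt2$ and $1$. Haagerup and Larsen \cite[Proposition 4.1]{HL} proved that, in a tracial $W^*$-probability space, the spectral radius of a product of two $*$-free centered elements is the product of their $L^2$ norms. So $ab$ has spectral radius $\sqrt2$ on $\cK_\Omega$, and $\|(ab)^j\|>\|(ab)^j\|_\red$ for large $j$.
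\end{proof}

The permuted marginals of \cite[Theorem 4.13]{DLN}, tensored with an identity, correspond to the letters with support $[n/2]$. No two of these commute or are compatible, so they are almost surely strongly asymptotically free. At the other extreme, marginals acting on their own parties are all compatible, so the criterion holds exactly for families of at most two of them.

\subsection{The number of outliers}

We now take $k=1$ and $\Sigma$ trivial, so that $\Phi$ is any family of sets of size $n/2$. Let $P$ be a self-adjoint polynomial in the $Y_S$, $S\in\Phi$. Let $\Lambda$ be the spectrum of $P(1+z)$ on $\cK_\Omega$, that is, the spectrum predicted by $\eps$-freeness. For $|B|>n/2$, let $P_B$ be the restriction of $P(1+z)$ to the sector of the core $G_B$ of Section~\ref{sec:example}.

\begin{theorem}\label{thm:count}
Outside $\Lambda$, the spectrum of each $P_B$ consists of isolated eigenvalues of finite multiplicity. The limiting spectrum of $P(Y)$ is the union of $\Lambda$ and of these eigenvalues. Let $I$ be a compact interval, disjoint from $\Lambda$, whose endpoints are not in the limiting spectrum. Let $m_B$ be the number of eigenvalues of $P_B$ in $I$, with multiplicity. Almost surely, for all large $N$, the number of eigenvalues of $P(Y)$ in $I$ is
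$$\sum_{|B|>n/2}m_B\,(N^2-1)^{n-|B|}.$$
\end{theorem}

\begin{proof}
{\it First step: the sectors.} Let $\mathcal A$ be the unital $C^*$-algebra generated by the $z_S$, $S\in\Phi$, and the $p_B$, $|B|>n/2$. At most one white vertex of a diagram has more than $n/2$ legs joined to the root. By inclusion-exclusion,
\begin{equation}\label{eq:eB}
e_B=\sum_{B'\supseteq B}(-1)^{|B'\setminus B|}p_{B'}\in\mathcal A
\end{equation}
projects on the diagrams in which a white vertex is joined to the root by exactly the legs $B$. These diagrams are cores. Among sets of size at least $n/2$, they carry exactly the subsets of $B$, so their sectors are equivalent to $\cK_{G_B}$ as representations of $\mathcal A$. Every other core carries at most two members of $\Phi$. On its sector all the $e_B$ vanish, and the spectrum of $P(1+z)$ lies in $\Lambda$ by Lemma~\ref{lem:tempered}. The limiting spectrum is thus the union of $\Lambda$ and of the spectra of the $P_B$.

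\smallskip\noindent{\it Second step: the essential spectrum.} For a pair $\pi=\{S,S^c\}$, let $\cK_\pi$ be the closed span of the $\ell_wG_B$ with $w$ non-empty and ending with a letter of $\pi$. Apply $\ell_T^*$ or $p_T$ to such a vector, and simplify with Lemma~\ref{lem:rel}. The operator only passes through letters equal to $T^c$, and $p_{[n]}$ annihilates the range of every $\ell$. Hence the core is reached only if $T\in\pi$. The result is zero, or a word that is empty or ends in $\pi$, and it depends on $G_B$ only through which of $S,S^c,[n]$ it carries. Inner products are computed by repeating this operation. In particular, the spaces $\cK_\pi$ are mutually orthogonal.

For a given $\pi$, these computations are unchanged if we give a second flavor to all the letters outside $\pi$. For this modified family, $G_B$ carries at most two letters, and the norm $\|\cdot\|_\red$ is the same. Let $a$ be a polynomial of degree $j$ in the $z_S$. It maps the span of the words of $\cK_\pi$ of length greater than $j$ into $\cK_\pi$, and by Lemma~\ref{lem:tempered} its norm there is at most $\|a\|_\red$. The sum of these spans over $\pi$ has finite codimension in $\cK_{G_B}$. So the essential norm of $a$ on $\cK_{G_B}$ is at most $\|a\|_\red$, for every $a$. The essential spectrum of $P_B$ is therefore contained in $\Lambda$.

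\smallskip\noindent{\it Third step: counting.} The spectral projection $e=\mathbf 1_I(P(1+z))$ belongs to $\mathcal A$. It has rank $m_B$ on each sector equivalent to $\cK_{G_B}$, and it vanishes on the remaining sectors. The vector $G_B$ is cyclic, and $\|ae_B\|=\|aG_B\|$ for $a\in\mathcal A$. So every vector of $\cK_{G_B}$ equals $vG_B$ for some $v\in\mathcal Ae_B$. Applying this to an orthonormal basis of the range of $e$ in each $\cK_{G_B}$, we obtain an orthogonal decomposition
$$e=\sum_B\sum_{i=1}^{m_B}v_{B,i}v_{B,i}^*,\qquad v_{B,i}^*v_{B,i}=e_B .$$

Since $\theta_B\to1$, Theorem~\ref{thm:main} gives, almost surely, a $*$-homomorphism from $\mathcal A$ to the quotient $\prod_NM_{N^n}/\bigoplus_NM_{N^n}$ of bounded sequences by null sequences. It sends $1+z_S$ to $(Y_S)_N$ and $p_B$ to $(x_B)_N$. A projection of this quotient lifts to a sequence of projections whose ranks are determined for all large $N$. These ranks are additive on orthogonal sums and agree for equivalent projections.

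The projection $e$ lifts to $\mathbf 1_I(P(Y))$. The non-zero eigenvalues of $W_B/d_B$ tend to $1$, by the Gaussian bound in Lemma~\ref{lem:conc} for $B^c$, or by the law of large numbers if $B=[n]$. So $p_B$ lifts to the range projection of $W_B$, which has rank $N^{2(n-|B|)}$. By \eqref{eq:eB} and the binomial formula, the lift of $e_B$ has rank $(N^2-1)^{n-|B|}$. The theorem follows.
\end{proof}

Combining the theorem with \eqref{eq:outlier} describes the Hamiltonian obtained by adding up overlapping marginals.

\begin{corollary}
Let $\Phi$ consist of $M$ pairwise intersecting sets of size $n/2$, and let $j(B)$ be the number of them contained in $B$. The spectrum of $N^{n/2}\sum_{S\in\Phi}\rho_S\otimes1_{S^c}$ converges almost surely to
$$\big[(\sqrt M-1)^2,(\sqrt M+1)^2\big]\ \cup\ \Big\{M+j+\frac M{j-1}\ :\ j=j(B)>1+\sqrt M,\ B\subseteq[n]\Big\}.$$
For large $N$, the outlier with parameter $j$ attracts exactly $\sum_{B:\,j(B)=j}(N^2-1)^{n-|B|}$ eigenvalues. In particular, for $M\ge3$ the norm converges to $M(2M-1)/(M-1)$.
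\end{corollary}

\begin{thebibliography}{BKNPW26}

\bibitem[BBvH23]{BBvH} A.~S. Bandeira, M.~T. Boedihardjo, and R.~van Handel. Matrix concentration inequalities and free probability. {\em Invent. Math.}, 234:419--487, 2023.

\bibitem[BKNPW26]{BKNPW} A.~S. Bandeira, D.~Kunisky, P.~Nizi\'c-Nikolac, L.~Pesenti, and R.~Wang. Matrix concentration and equivalent operators on Fock spaces. arXiv:2610.01982.

\bibitem[CC19]{CC} I.~Charlesworth and B.~Collins. Matrix models for $\eps$-free independence. arXiv:1910.04343.

\bibitem[CGL24]{CGL} B.~Collins, R.~Gurau, and L.~Lionni. Free cumulants and freeness for unitarily invariant random tensors. arXiv:2410.00908.

\bibitem[CGVvH24]{CGVvH} C.-F. Chen, J.~Garza-Vargas, and R.~van Handel. A new approach to strong convergence II. The classical ensembles. arXiv:2412.00593.

\bibitem[CHH88]{CHH} M.~Cowling, U.~Haagerup, and R.~Howe. Almost $L^2$ matrix coefficients. {\em J. Reine Angew. Math.}, 387:97--110, 1988.

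\bibitem[DLN20]{DLN} S.~Dartois, L.~Lionni, and I.~Nechita. On the joint distribution of the marginals of multipartite random quantum states. {\em Random Matrices Theory Appl.}, 9(3):2050010, 2020. arXiv:1808.08554.

\bibitem[DMN23]{DMN} S.~Dartois, C.~Male, and I.~Nechita. The $\mathfrak S_k$-circular limit of random tensor flattenings. arXiv:2307.11439.

\bibitem[Gur11]{Gur} R.~Gurau. Universality for random tensors. arXiv:1111.0519.

\bibitem[Har24]{Har} A.~W. Harrow. Approximate orthogonality of permutation operators, with application to quantum information. {\em Lett. Math. Phys.}, 114, 2024.

\bibitem[HL00]{HL} U.~Haagerup and F.~Larsen. Brown's spectral distribution measure for $R$-diagonal elements in finite von Neumann algebras. {\em J. Funct. Anal.}, 176:331--367, 2000.

\bibitem[HT05]{HT} U.~Haagerup and S.~Thorbj{\o}rnsen. A new application of random matrices: $\mathrm{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group. {\em Ann. of Math.}, 162:711--775, 2005.

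\bibitem[Jan97]{Jan} S.~Janson. {\em Gaussian Hilbert spaces}. Cambridge University Press, 1997.

\bibitem[NP25]{NP} I.~Nechita and S.-J. Park. Tensor free probability theory: asymptotic tensor freeness and central limit theorem. arXiv:2504.01782.

\bibitem[Shl26]{Shl} D.~Shlyakhtenko. Failure of strong convergence of matrices with fermionic entries. arXiv:2606.28648.

\bibitem[SW16]{SW} R.~Speicher and J.~Wysocza\'nski. Mixtures of classical and free independence. {\em Arch. Math.}, 107:445--453, 2016.

\bibitem[Ver18]{Ver} R.~Vershynin. {\em High-dimensional probability}. Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
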